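\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\DR}{\operatorname{DR}}

\title[Poincar\'e series at all Hodge levels]{The Poincar\'e series of
multiplier ideals in any dimension and at all Hodge levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

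\begin{abstract}
To an ideal of finite colength at a point of a smooth complex variety
we attach a series in two variables, which records the jumping numbers
and their multiplicities at every level of the Hodge filtration. Its
lowest level is the Poincar\'e series of multiplier ideals of Galindo
and Monserrat. We express the whole series through the spectra of
general complete intersections and prove a functional equation. Both
results extend to arbitrary ideals and mixed Hodge modules. We also find
all the linear relations satisfied by the coefficients of these series.
\end{abstract}

\section{Introduction}

The multiplier ideals of an ideal $\fa$ on a smooth complex variety form
a decreasing chain that measures how singular $\fa$ is \cite{la}. The
exponents at which the chain drops are the jumping numbers \cite{elsv}.
When $\fa$ has finite colength, each drop has a finite dimension, called
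the multiplicity of the jumping number, and the generating function of
these multiplicities is the Poincar\'e series $P_\fa(t)$.

This series was introduced by Galindo and Monserrat \cite{gm}. Starting
from J\"arvilehto's list of jumping numbers \cite{ja}, they showed that
it is rational for a simple complete ideal on a smooth surface and wrote
it in terms of the maximal contact values. Formulas for all ideals of
finite colength were then found on rational surface singularities
\cite{aadg} and on normal ones \cite{kln}. In higher dimension,
rationality is due to \`Alvarez Montaner and N\'u\~nez-Betancourt
\cite{an} and to Pande \cite{pa}. Pande also proved that the
multiplicity of $\alpha+n$ is a polynomial in $n$, and described its
coefficients by Riemann--Roch on a log resolution. Relations between
multiplicities and the Hodge spectrum appear in \cite{bu,dms,aadg,kln}.

By a theorem of Budur, Musta\c{t}\u{a} and Saito \cite{bms}, multiplier
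ideals are only the lowest Hodge level of the Kashiwara--Malgrange
filtration along $\fa$. For a divisor, the other levels are the higher
multiplier ideals of Schnell and Yang \cite{sy}, and in higher
codimension they have been studied in \cite{cd,cdmo}.

In this paper we compute all the levels at once, in any dimension $d$.
They are gathered in a series $\cP_\fa(t,u)$ with $\cP_\fa(t,0)=P_\fa(t)$
(Definition \ref{poi}). Our main result, Theorem \ref{UNO}, writes
$\cP_\fa$ explicitly in terms of $d$ spectra, those of $d$ general
elements of $\fa$, each restricted to the zero set of the preceding
ones. It also gives a functional equation, which cannot be seen on
$P_\fa$ alone. The formula of \cite{gm} is the case where $d=2$, $u=0$
and $\fa$ is simple. We deduce Theorem \ref{UNO} from Theorem \ref{DOS},
in which the ideal is arbitrary and the structure sheaf is replaced by
any mixed Hodge module. Finally, Theorem \ref{TRES} determines the vector
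space spanned by all the series $\cP_\fa$, and hence the one spanned by
the original series $P_\fa$. Both are spanned by monomial ideals.

Some ideas are borrowed. Cutting a monodromic module by a general linear
form is the method of Chen, Dirks and Saito \cite{cds}, and recovering
nearby cycles from the two extensions across a divisor goes back to
Beilinson \cite{be}. Theorem \ref{TRES} is modelled on the work of
Kotschick and Schreieder on Hodge numbers \cite{ks}, and one step of its
proof resembles Kerner's recombination of spectra of curves \cite{ke}.

Section 2 contains the notation and the statements, and Section 3 the
proofs.

\section{Results}

Let $R$ be the local ring at a closed point $o$ of a smooth complex
variety $X$ of dimension $d\geq1$. Let $\fa\neq R$ be an ideal of finite
colength, generated by $f=(f_1,\dots,f_r)$. The series of \cite{gm} is
\[
P_\fa(t)=\sum_{\alpha>0}\dim_\C\frac{\cJ(\fa^{\alpha-\epsilon})}
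{\cJ(\fa^{\alpha})}\;t^\alpha,\qquad 0<\epsilon\ll1 .
\]

Let $z_1,\dots,z_r$ be the coordinates of $\A^r$, and let
$B_f=\cO_X[\partial_1,\dots,\partial_r]$ be the $\mathcal D$-module
direct image of $\cO_X$ by the graph embedding $X\to X\times\A^r$ of
$f$. It carries two filtrations. The Hodge filtration $F_pB_f$ consists
of the elements of degree at most $p$ in the $\partial_i$. The
Kashiwara--Malgrange filtration $V$ along $X\times\{0\}$ is decreasing,
and is indexed so that $\sum\partial_iz_i-\alpha$ is nilpotent on
$\Gr_V^\alpha$. By \cite[Th. 1]{bms},
$F_0V^\alpha B_f=\cJ(\fa^{\alpha-\epsilon})$.

\begin{de}\label{poi}
The \emph{Poincar\'e series of $\fa$ at all Hodge levels} is
\[
\cP_\fa(t,u):=(1-u)^r\sum_{p\geq0}\sum_{\alpha\in\Q}
\dim_\C\left(\Gr^F_p\Gr_V^\alpha B_f\right)_o\,t^{\alpha+p}u^p .
\]
\end{de}

We shall see that these dimensions are finite and that the factor
$(1-u)^r$ makes the series independent of the generators. By the theorem
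just quoted, $\cP_\fa(t,0)=P_\fa(t)$.

Replace the generators by general linear combinations of them, chosen one
after another. Set $X_0=X$ and $X_k=\{f_1=\dots=f_k=0\}$. For
$1\leq k\leq d$, the germ $(X_k,o)$ is a complete intersection with an
isolated singularity. Let $Y_k$ be the Milnor fibre of
$f_k:(X_{k-1},o)\to(\C,0)$, and set
\[
n_{k,\beta}:=\dim\Gr_F^{\lfloor\beta\rfloor}
\widetilde H^{d-k}(Y_k,\C)_{\exp(2\pi i\beta)},\qquad
S_k(t,u):=\sum_{\beta\in\Q}n_{k,\beta}\,t^\beta u^{\lfloor\beta\rfloor},
\]
where the subscript denotes a generalized eigenspace of the monodromy.
These are the spectral multiplicities of $f_k$ on $X_{k-1}$, normalized
as in \cite[Rem. 1.3(iv)]{dms}. They vanish unless $0\leq\beta<d-k+1$,
and their sum is the Milnor number of $X_k$. In particular $S_1(t,1)$ is
the Steenbrink spectrum of a general element of $\fa$. Our main result
is the following.

\begin{theo}\label{UNO}
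For every ideal $\fa\neq R$ of finite colength,
\[
\cP_\fa(t,u)=\frac{t^d(1-u)^d}{(1-t)^d(1-tu)^d}
+\frac1{(1-tu)^{d-1}}\sum_{k=1}^d
\frac{t^{k-1}(1-u)^{k-1}}{(1-t)^k}\,S_k(t,u).
\]
Conversely, $\cP_\fa$ determines $S_1,\dots,S_d$. Moreover
\[
\cP_\fa(t^{-1},u^{-1})=(-1)^d\,\cP_\fa(t,u).
\]
\end{theo}

So $\cP_\fa$ is a rational function of $u$ and a root of $t$, which
interpolates between multiplier ideals and the spectrum:
\begin{equation}\label{cero}
P_\fa(t)=\frac{t^d}{(1-t)^d}+\sum_{k=1}^d\frac{t^{k-1}}{(1-t)^k}
\sum_{0\leq\beta<1}n_{k,\beta}t^\beta,\qquad
\cP_\fa(t,1)=\frac{S_1(t,1)}{(1-t)^d}.
\end{equation}
The second equality is in line with the microlocal comparison of
\cite{cdmo}.

For $a\geq1$ write $\sigma_a(t):=\sum_{0<i<a}t^{i/a}$. Let $\wp$ be a
simple complete ideal in dimension two, with maximal contact values
$\bar\beta_0,\dots,\bar\beta_{g+1}$, and let
$e_i=\gcd(\bar\beta_0,\dots,\bar\beta_i)$. Set
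\[
A(t):=\sum_{i=1}^g\ \sum_{a,b,s}
t^{\frac a{e_{i-1}}+\frac b{\bar\beta_i}+\frac s{e_i}},
\]
where $a,b,s$ are integers with $a,b\geq1$,
$\frac a{e_{i-1}}+\frac b{\bar\beta_i}<\frac1{e_i}$ and $0\leq s<e_i$.

\begin{cor}\label{simple}
With $e=\bar\beta_{g+1}$,
\[
\cP_\wp(t,u)=\frac{t^2(1-u)^2}{(1-t)^2(1-tu)^2}
+\frac{A(t)+ut^2A(t^{-1})}{(1-t)(1-tu)}
+\frac{t(1-u)\,\sigma_e(t)}{(1-t)^2(1-tu)} .
\]
For $u=0$ this is \cite[Th. 2.1]{gm}.
\end{cor}

To prove Theorem \ref{UNO} we drop the hypotheses on the ideal and on
the module. We use Saito's mixed Hodge modules \cite{sa1,sa2}. In order
to take eigenspaces, \emph{Hodge module} will mean a direct summand of
the complexification of a mixed Hodge module. We work with left
$\mathcal D$-modules, but index $F$ as for right modules, so that closed
embeddings cause no shift. Thus $\cO_X$, with $\Gr^F_0\cO_X=\cO_X$,
underlies $\Q_X(d)[d]$.

Let $M$ be a Hodge module on $X$ and let $f=(f_1,\dots,f_r)$ be arbitrary
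regular functions. Let $Z$ be a closed set containing the common zeros of
the $f_i$ in the support of $M$, and let $K_0(Z)$ be the Grothendieck
group of coherent sheaves on $X$ supported in $Z$. Denote by $B_f(M)$ the
direct image of $M$ by the graph embedding, and set
\[
\cP_f(M):=(1-u)^r\sum_{p,\alpha}
\left[\Gr^F_p\Gr_V^\alpha B_f(M)\right]t^{\alpha+p}u^p ,
\]
a series with coefficients in $K_0(Z)$.

For a single function $\varphi$ and $0\leq\beta\leq1$, let
$\phi^\beta_\varphi M$ be the Hodge module
$(\Gr_V^\beta B_\varphi(M),F)$. In Saito's notation it is
$\phi_{\varphi,1}M$ if $\beta=0$, and
$\psi_{\varphi,\exp(-2\pi i\beta)}M(-1)$ otherwise. For $M'$ supported in
$Z$, set
\[
\chi(M'):=\sum_p\left[\Gr^F_p\DR M'\right](tu)^p,
\]
which is a Laurent polynomial. Additive invariants are extended to
complexes by alternating sums. Finally put
\[
\Lambda:=\sum_{i=0}^d(-tu)^i[\Omega_X^{d-i}],\qquad
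y:=\frac{t(1-u)}{1-t},\qquad\text{so that}\quad 1+y=\frac{1-tu}{1-t}.
\]
Note that $\Lambda$ is invertible as a power series in $tu$.

\begin{theo}\label{DOS}
Replace the $f_i$ by general linear combinations of them. Let $i_k$ be
the inclusion of $X_k=\{f_1=\dots=f_k=0\}$, and $M_k:=i_{k*}i_k^!M[k]$.
Then $M_r$ and the $\phi^\beta_{f_k}M_{k-1}$, $0\leq\beta<1$, are
supported in $Z$, and
\[
\Lambda\,\cP_f(M)=y^r\chi(M_r)+(1+y)\sum_{k=1}^ry^{k-1}
\sum_{0\leq\beta<1}t^\beta\chi\left(\phi^\beta_{f_k}M_{k-1}\right).
\]
Moreover, if $\D M$ is the dual of $M$, then
$\Lambda\cP_f(\D M)=(\Lambda\cP_f(M))^*$. Here $*$ inverts $t$ and $u$,
and acts on $K_0(Z)$ by $R\mathcal Hom(-,\omega_X[d])$.
\end{theo}

For $M=\cO_X$ and $u=0$, this computes the classes of all the quotients
of consecutive multiplier ideals of an arbitrary nonzero ideal. Singular
varieties are covered by taking modules supported on them, such as the
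intersection cohomology module.

Our last theorem says that Theorem \ref{UNO}, together with the fact that
the monodromy is defined over $\Q$, accounts for every linear relation
among the coefficients of the series $\cP_\fa$.

A \emph{fractional polynomial} is a finite sum $h=\sum_{c\in\Q}h_ct^c$
with $h_c\in\Q$. Its \emph{reduction} is the function
$\bar h(c)=\sum_{n\in\Z}h_{c+n}$ on $\Q/\Z$. We call $h$
\emph{cyclotomic} if $\bar h(c)$ depends only on the denominator of $c$.
Set $\cC_0=\Q$. For $j\geq1$, let $\cC_j$ be the space of cyclotomic $h$
with exponents in $(0,j)$ and such that $t^jh(t^{-1})=h(t)$. Put
\[
\cN_\fa:=(1-t)^d\,\cP_\fa,\qquad v:=\frac{t(1-u)}{1-tu}.
\]

\begin{theo}\label{TRES}
Fix $d$. The $\Q$-vector space spanned by the $\cN_\fa$, where $\fa$ runs
over the proper ideals of finite colength, is exactly
$\bigoplus_{j=0}^d\cC_j\,v^{d-j}$. It is already spanned by the ideals
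that are monomial in a fixed system of coordinates.
\end{theo}

\begin{cor}\label{nivel}
The $\Q$-vector space spanned by the numerators $(1-t)^dP_\fa(t)$
consists of the fractional polynomials $h$ with exponents in $(0,d]$ such
that both $h$ and $h^\sharp:=\sum_cc\,h_c(t^c+t^{-c})$ are cyclotomic. It
is spanned by monomial ideals.
\end{cor}

\noindent{\it Remark.} These two statements describe rational spans. We
do not determine the set of series that occur, nor the group that it
generates. Our methods also say nothing in positive characteristic.

\section{Proofs}

\subsection{Proof of Theorem \ref{DOS}}

We need three standard facts. Recall that morphisms of Hodge modules are
strict for $F$, and that the Tate twist $(1)$ raises the index of $F$ by
one.

\begin{itemize}
\item[(a)] \cite[3.2.1--3.2.3]{sa1}. Let $U$ be the Kashiwara--Malgrange
filtration of a Hodge module $N$ along the zero set of a coordinate $z$.
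The maps
\[
z:F_pU^\beta\to F_pU^{\beta+1}\quad(\beta>0),\qquad
\partial_z:F_p\Gr_U^\beta\to F_{p+1}\Gr_U^{\beta-1}\quad(\beta<1)
\]
are bijective. A section of $U^{>0}N$ lies in $F_p$ as soon as it does so
on $z\neq0$. Consequently, if $N'$ agrees with $N\otimes z^\gamma$ on
$z\neq0$, then $(\Gr_U^{\beta+\gamma}N',F)\cong(\Gr_U^\beta N,F)$
whenever $\beta>0$ and $\beta+\gamma>0$. Here $z^\gamma$, $\gamma\in\Q$,
is the Kummer connection with trivial Hodge filtration.

\item[(b)] \cite[2.6, 2.14, 2.24]{sa2}. The functors
$\phi^\beta=\phi^\beta_\varphi$ are exact and commute with direct images
by closed embeddings. If $i$ is the inclusion of $\{\varphi=0\}$, then
\[
i_*i^!M=[\phi^0M\to\phi^1M],\qquad i_*i^*M=[\phi^1M(1)\to\phi^0M],
\]
with $\phi^0M$ in degree $0$. Moreover $\phi^0\D M=\D\phi^0M$,
$\phi^1\D M=\D(\phi^1M(1))$ and $\phi^{1-\beta}\D M=\D(\phi^\beta M(1))$
for $0<\beta<1$.

\item[(c)] \cite{ve}, \cite[2.30]{sa2}, \cite[1.3]{bms}. Let
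$W=X\times\A^r$ and let $\rho:W\times\mathbb G_m\to W$ be given by
$\rho(x,z,\tau)=(x,\tau z)$. The specialization
$\Sp B:=\psi_\tau(\rho^*B[1])$ is an exact functor on Hodge modules on
$W$, with underlying filtered module
$\bigoplus_\alpha(\Gr_V^\alpha B,F)$. It commutes with duality and with
the direct image from $\{z_1=0\}$. The complexes $\Sp B$ and $B$ have the
same restriction to the zero section.
\end{itemize}

Consider a Hodge module $N=\bigoplus N^\alpha$ on $Z\times\A^r$ which is
the sum of the generalized eigenspaces $N^\alpha$ of $\sum\partial_iz_i$,
with $F$ compatible with this grading. Give $\Gr^F_pN^\alpha$ the
bidegree $(\alpha+p,p)$. Then $\Gr^FN$ is finitely generated over the
algebra generated by $\cO_X$, the vector fields on $X$, the $z_i$ and the
$\partial_i$. The last three have bidegrees $(1,1)$, $(1,0)$ and $(0,1)$.
Hence each $\Gr^F_pN^\alpha$ is $\cO_X$-coherent, both degrees are
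bounded below, and
\[
H(N):=\sum_{p,\alpha}[\Gr^F_pN^\alpha]\,t^{\alpha+p}u^p
\]
is a Laurent series in $u$ and a root of $t$. It is additive, it depends
only on the filtered $\mathcal D$-module, and $H(N(1))=tu\,H(N)$. By (c),
\[
\cP_f(M)=(1-u)^rH(\Sp B_f(M)).
\]

This series is unchanged by a linear change of the $f_i$. It is also
unchanged if we append a function $f_{r+1}=\sum a_if_i$ with regular
$a_i$. Indeed, the substitution $z_{r+1}\mapsto z_{r+1}-\sum a_iz_i$
reduces us to $f_{r+1}=0$. Then $B_f(M)$ is replaced by
$B_f(M)[\partial_{r+1}]$, and $H$ is divided by $1-u$
\cite[2.2, 2.3]{bms}. This justifies the claims made after Definition
\ref{poi}.

If $M'$ is supported in $Z$ and the $f_i$ vanish on its support, then
$B_f(M')=B_0(M')$, so $\cP_f(M')=\sum[\Gr^F_pM'](tu)^p$. The terms of the
de Rham complex now give
\begin{equation}\label{base}
\Lambda\,\cP_f(M')=\chi(M').
\end{equation}

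Set $B=B_f(M)$, and write $i$ and $j$ for the inclusions in $W$ of
$\{z_1=0\}$ and of its complement. We regard $\phi^\beta_{z_1}$ as taking
values in Hodge modules on $\{z_1=0\}=X\times\A^{r-1}$.

\begin{lem}\label{suma}
For $N=\Sp B$,
\[
H(N)=\frac{H(\phi^0_{z_1}N)}{1-u}+\frac{t\,H(\phi^1_{z_1}N)}{1-t}
+\frac{1-tu}{(1-t)(1-u)}\sum_{0<\beta<1}t^\beta H(\phi^\beta_{z_1}N).
\]
\end{lem}

\begin{proof}
Let $U$ be the Kashiwara--Malgrange filtration of $N$ along $z_1=0$. It
is stable under $\sum\partial_iz_i$, hence graded. It induces a finite
filtration on each coherent sheaf $F_pN^\alpha$. Indeed, it is
exhaustive, and by (a) we have
$F_pU^\beta N^\alpha\subseteq z_1^nF_pN^{\alpha-n}$ for $\beta>n$, which
is zero for large $n$. Therefore $H(N)=\sum_{\beta\in\Q}H_\beta$, where
\[
H_\beta:=\sum_{p,\alpha}[\Gr^F_p\Gr_U^\beta N^\alpha]\,t^{\alpha+p}u^p .
\]
By (a), $H_{\beta+1}=tH_\beta$ for $\beta>0$, and $H_{\beta-1}=uH_\beta$
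for $\beta<1$. Summing the geometric series,
\[
H(N)=\frac{H_0}{1-u}+\frac{H_1}{1-t}
+\left(\frac1{1-t}+\frac u{1-u}\right)\sum_{0<\beta<1}H_\beta .
\]
The operator $\sum_{i\geq2}\partial_iz_i-(\alpha-\beta)$ is nilpotent on
$\Gr_U^\beta N^\alpha$. So $H_\beta=t^\beta H(\phi^\beta_{z_1}N)$ for
$0\leq\beta\leq1$, and the lemma follows.
\end{proof}

The next step is to interchange $\Sp$ and $\phi^\beta_{z_1}$, and this
requires $z_1$ to be general. Choose an algebraic Whitney stratification
of $W\times\A^1$ such that $\{\tau=0\}$ and $\{z=0\}$ are unions of
strata and $\rho^*B$ is constructible. By Bertini's theorem, after a
general linear change of coordinates, $\{z_1=0\}$ is transversal to all
the strata outside $\{z=0\}$. We assume this from now on. The same
stratification serves for $\D B$.

\begin{lem}\label{anula}
Let $\gamma\in\Q$ and $C=j^*B\otimes z_1^\gamma$. Then
$i^*\Sp(j_!C)=0$ and $i^!\Sp(j_*C)=0$.
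\end{lem}

\begin{proof}
The statement concerns the underlying constructible complexes. The second
equality is dual to the first one for $\D B$ and $-\gamma$. So we only
need to show that the stalk of $\Sp(j_!C)$ vanishes at each point $w$ of
$\{z_1=0\}$. If $w$ is in the zero section, this follows from (c).

Otherwise $z_1$ is a submersion on the stratum through $(w,0)$. By Thom's
first isotopy lemma, a neighbourhood of $(w,0)$ is homeomorphic, as a
stratified space, to a product $\Sigma\times\Delta$, where $\Delta$ is a
disc and $z_1$ is the projection onto it. Let $K$ be the local system of
$z^\gamma$ on $\mathbb G_m$, extended by zero to $\A^1$. Then
\[
\rho^*j_!C=\rho^*B\otimes\tau^*K\otimes z_1^*K .
\]
Tensor this complex with the rank one local system of monodromy
$\lambda\in\C^*$ around $\tau=0$. On
$(\Sigma\setminus\{\tau=0\})\times\Delta$, the result is the external
product of a constructible complex with $K$. Since $K$ has zero stalk at
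the centre of $\Delta$, the K\"unneth formula shows that the derived
direct image to $\Sigma\times\Delta$ has zero stalk at $(w,0)$.

Up to a shift, that stalk is the cone of $\lambda T-1$ on
$(\Sp j_!C)_w$, where $T$ is the monodromy of $\psi_\tau$. As $\lambda$
is arbitrary, $T$ has no eigenvalue on the finite dimensional cohomology
of $(\Sp j_!C)_w$. Hence this cohomology is zero.
\end{proof}

\begin{lem}\label{conmuta}
For $0\leq\beta\leq1$ we have
$H(\phi^\beta_{z_1}\Sp B)=H(\Sp\phi^\beta_{z_1}B)$.
\end{lem}

\begin{proof}
Let $\delta_\beta$ be the difference of the two sides. Apply $i^*\Sp$ and
$i^!\Sp$, respectively, to the triangles
\[
j_!j^*B\to B\to i_*i^*B,\qquad i_*i^!B\to B\to j_*j^*B .
\]
Lemma \ref{anula} with $\gamma=0$ and (c) give
$i^*\Sp B\cong\Sp i^*B$ and $i^!\Sp B\cong\Sp i^!B$. By (b), these
isomorphisms imply $\delta_0=tu\,\delta_1$ and $\delta_0=\delta_1$. Since
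$1-tu$ is invertible, $\delta_0=\delta_1=0$.

Now let $0<\beta<1$, $\gamma=1-\beta$ and
$B'=j_*(j^*B\otimes z_1^\gamma)$. By Lemma \ref{anula}, the previous
paragraph applies to $B'$, so
\[
H(\phi^1_{z_1}\Sp B')=H(\Sp\phi^1_{z_1}B').
\]
By (a), $\phi^1_{z_1}B'\cong\phi^\beta_{z_1}B$ as filtered
$\mathcal D$-modules. On $z_1\neq0$ we have
$\rho^*B'=\rho^*B\otimes\tau^\gamma z_1^\gamma$. By (a) applied to
$\tau$, the factor $\tau^\gamma$ only permutes the filtered summands of
$\psi_\tau$. Hence $j^*\Sp B'\cong j^*\Sp B\otimes z_1^\gamma$ as
filtered $\mathcal D$-modules. A last application of (a) gives
$\phi^1_{z_1}\Sp B'\cong\phi^\beta_{z_1}\Sp B$, and so $\delta_\beta=0$.
\end{proof}

We can now prove the theorem. Write $Q_f=\Lambda\cP_f$,
$f'=(f_2,\dots,f_r)$ and $\phi^\beta=\phi^\beta_{f_1}$. By (b),
$\phi^\beta_{z_1}B=B_{f'}(\phi^\beta M)$. Multiplying the identity of
Lemma \ref{suma} by $(1-u)^r\Lambda$ and using Lemma \ref{conmuta}, we
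obtain
\begin{equation}\label{rec}
Q_f(M)=Q_{f'}(\phi^0M)+y\,Q_{f'}(\phi^1M)
+(1+y)\sum_{0<\beta<1}t^\beta Q_{f'}(\phi^\beta M).
\end{equation}

Outside $\{f=0\}$, Bertini's theorem shows that $\{f_1=0\}$ is smooth and
transversal to a Whitney stratification adapted to $M$. Thus the
vanishing cycles $\phi^\beta M$, $0\leq\beta<1$, are supported in
$Z\cap\{f=0\}$, and \eqref{base} applies to them. By (b),
$Q_{f'}(M_1)=Q_{f'}(\phi^1M)-Q_{f'}(\phi^0M)$. So \eqref{rec} becomes
\[
Q_f(M)=y\,Q_{f'}(M_1)+(1+y)\sum_{0\leq\beta<1}t^\beta\chi(\phi^\beta M).
\]
Repeat the argument for the cohomology modules of $M_1$, then of $M_2$,
and so on. For $l\leq r$ we get
\begin{equation}\label{iter}
Q_f(M)=y^l\,Q_{(f_{l+1},\dots,f_r)}(M_l)+(1+y)\sum_{k=1}^ly^{k-1}
\sum_{0\leq\beta<1}t^\beta\chi(\phi^\beta_{f_k}M_{k-1}).
\end{equation}
The case $l=r$, together with \eqref{base}, is the formula of the
statement.

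We prove $Q_f(\D M)=Q_f(M)^*$ by induction on $r$. For $r=0$ it follows
from \eqref{base} and the isomorphism \cite[2.4.3]{sa1}
\[
\Gr^F_p\DR\D M\cong R\mathcal Hom(\Gr^F_{-p}\DR M,\omega_X[d]).
\]
For $r>0$, write \eqref{rec} for $\D M$. By (b) and the induction
hypothesis, its right hand side equals
\[
Q_{f'}(\phi^0M)^*+\frac y{tu}\,Q_{f'}(\phi^1M)^*
+(1+y)\sum_{0<\beta<1}\frac{t^{1-\beta}}{tu}\,Q_{f'}(\phi^\beta M)^* .
\]
Since $y^*=y/(tu)$ and $(1+y)^*=(1+y)/u$, this is $Q_f(M)^*$. $\Box$

\subsection{Proof of Theorem \ref{UNO}}

Take $M=\cO_X$, and shrink $X$ so that $X_d=\{o\}$. With $Z=\{o\}$ we
have $K_0(Z)=\Z$ and $\Lambda=(1-tu)^d$. If a Hodge module is the direct
image of a Hodge structure $L$ at $o$, its invariant $\chi$ is
$\sum\dim\Gr^F_pL\,(tu)^p$. We use \eqref{iter} with $l=d$.

Since $M=\D(\Q_X[d])$, we have $M_k=\D(\Q_{X_k}[d-k])$. This is a single
Hodge module, because $X_k$ is a complete intersection. In particular
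$M_d=\Q_o$, so the first term of \eqref{iter} is $y^d$.

The vanishing cycles of $\Q_{X_{k-1}}[d-k+1]$ along $f_k$ form the mixed
Hodge structure $\widetilde H^{d-k}(Y_k)$, placed at $o$. By the duality
statements in (b), for $0\leq\beta<1$ the module
$\phi^\beta_{f_k}M_{k-1}$ is the dual of
$\widetilde H^{d-k}(Y_k,\C)_{\exp(2\pi i\beta)}$, with no Tate twist.
Hence
\[
\sum_{0\leq\beta<1}t^\beta\chi(\phi^\beta_{f_k}M_{k-1})
=\sum_{0\leq\beta<1}\sum_pn_{k,\beta+p}\,t^{\beta+p}u^p=S_k(t,u).
\]
Therefore
\begin{equation}\label{final}
(1-tu)^d\,\cP_\fa=y^d+(1+y)\sum_{k=1}^dy^{k-1}S_k(t,u),
\end{equation}
which is the asserted formula.

Each $S_k$ is a combination of the $t^c$, $0\leq c<1$, whose coefficients
are polynomials in $tu$. These powers of $t$ are linearly independent
over $\Q(t,u)$, while $y$ and $tu$ are algebraically independent. So
\eqref{final} determines the $S_k$.

Finally, $\D M=M(-d)$. By Theorem \ref{DOS},
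\[
(tu)^{-d}(1-tu)^d\,\cP_\fa(t,u)
=\left(1-(tu)^{-1}\right)^d\cP_\fa(t^{-1},u^{-1}),
\]
and this is the functional equation. $\Box$

\begin{proof}[Proof of Corollary \ref{simple}]
A general element $f_1$ of $\wp$ defines a branch whose semigroup is
generated by $\bar\beta_0,\dots,\bar\beta_g$, and $f_2$ has order $e$ on
this branch. So $Y_2$ consists of $e$ points, permuted cyclically by the
monodromy, and $S_2=\sigma_e$. By \cite[Th. 1.5]{sa3}, the part of the
spectrum of $f_1$ below $1$ is $A(t)$. The spectrum of a branch is
symmetric about $1$ and does not contain $1$. Hence
$S_1=A(t)+ut^2A(t^{-1})$, and Theorem \ref{UNO} gives the formula.

At $u=0$ we get $P_\wp=A/(1-t)+t(t+\sigma_e)/(1-t)^2$. We compare this
with \cite{gm}, using the notation $g^*$ and $\Omega$ of that paper. If
$g^*=g$, then $\sum_{\iota\in\Omega}t^\iota=t(t+\sigma_e)$. If $g^*=g-1$,
then $\Omega\subset(0,2]$ has one element in each class of
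$\frac1e\Z/\Z$, and its elements below $1$ are the exponents of the
summand $A_g$ of $A$ with $i=g$. So
$\sum_{\iota\in\Omega}t^\iota=(1-t)A_g+t(t+\sigma_e)$. In both cases the
two formulas agree.
\end{proof}

\subsection{Proof of Theorem \ref{TRES}}

We have $1-v=(1-t)/(1-tu)$ and $t-v=tu(1-v)$. Thus Theorem \ref{UNO}
reads
\begin{equation}\label{uve}
\cN_\fa=v^d+\sum_{k,\beta}n_{k,\beta}\,t^{\beta-\lfloor\beta\rfloor}\,
v^{k-1}(t-v)^{\lfloor\beta\rfloor}(1-v)^{d-k-\lfloor\beta\rfloor}.
\end{equation}
Write this as $\sum_{j=0}^dh^{(j)}(t)v^{d-j}$. Then $h^{(0)}=1$, and for
$j\geq1$ the exponents of $h^{(j)}$ lie in $[0,j)$. Inverting $t$ and $u$
sends $v$ to $v/t$, so the functional equation says that
$t^jh^{(j)}(t^{-1})=h^{(j)}(t)$. In particular the exponents lie in
$(0,j)$.

Replacing $t-v$ by $1-v$ in \eqref{uve} does not affect reductions. Hence
the reduction of $h^{(j)}$, $j\geq1$, is a combination of those of the
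$S_k(t,1)$. The latter are cyclotomic because the monodromy is defined
over $\Q$. This proves that $h^{(j)}\in\cC_j$.

For the converse, let $\cM_d$ be the span of the $\cN_\fa$ for monomial
ideals in $d$ variables. For ideals $\fa$ and $\mathfrak b$ in disjoint
sets of variables, the filtered specialization along $\fa+\mathfrak b$ is
the external product of those along $\fa$ and $\mathfrak b$, and the
$V$-degrees add \cite[Prop. 3.2]{dms}. So
$\cN_{\fa+\mathfrak b}=\cN_\fa\cN_{\mathfrak b}$ and
$\cM_d\cM_{d'}\subseteq\cM_{d+d'}$.

In one variable, \eqref{uve} gives $\cN_{(x^a)}=v+\sigma_a$. Since
$\sigma_1=0$ and the $\sigma_a$ span $\cC_1$, we get
$\cM_1=\Q v\oplus\cC_1$. It therefore suffices to show that
$\cC_j\subseteq\cM_j$ for $j\geq2$, which follows from the next two
lemmas.

\begin{lem}\label{prod}
For $j\geq3$, we have $\cC_j\subseteq\cC_1\cC_{j-1}$.
\end{lem}

\begin{proof}
Let $J_n$ be the span of the $t^c$ with $0<c<n$, so that $J_n=J_1^n$. We
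first show that $J_2=\cC_1J_1$, working modulo $\cC_1J_1$. If
$0<c<c+1/a<1$, then
\[
t^{c+1/a}-t^{c+1}=\sigma_a\cdot(t^c-t^{c+1/a})\equiv0 .
\]
Comparing $a$ with $2a$ gives $t^{c+1/a}\equiv t^{c+1/(2a)}$. Taking $a$
large and divisible, we see that all the $t^b$ with $0<b<1$ are
congruent. They are congruent to zero, because
$t^{3/4}=\sigma_2t^{1/4}$. The displayed relation then handles the
exponents in $(1,2)$, and $t=\sigma_2t^{1/2}$. Consequently
$J_{n+1}=\cC_1J_n$ for all $n\geq1$.

Let $h\in\cC_j$. The space $\cC_{j-1}$ contains $t+t^{j-2}$ and all the
$(1+t^{j-2})\sigma_a$, so it realizes the reduction of any cyclotomic
polynomial. Choose $h'\in\cC_{j-1}$ with the same reduction as
$t^{-1/2}h$, which is cyclotomic because translation by $1/2$ commutes
with the automorphisms of $\Q/\Z$. Then $h-\sigma_2h'$ has reduction
zero. So it equals $(1-t)h''$, where $h''\in J_{j-1}$ and
$t^{j-1}h''(t^{-1})=-h''(t)$.

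Write $h''=\sum_a\sigma_ak_a$ with $k_a\in J_{j-2}$. Since
$t\sigma_a(t^{-1})=\sigma_a(t)$, we may antisymmetrize and assume that
$t^{j-2}k_a(t^{-1})=-k_a(t)$. Then $(1-t)k_a\in\cC_{j-1}$, and
$h\in\cC_1\cC_{j-1}$.
\end{proof}

\begin{lem}\label{plano}
We have $\cC_2\subseteq\cM_2$.
\end{lem}

\begin{proof}
Setting $u=0$, that is $v=t$, is injective on
$\Q v^2\oplus\cC_1v\oplus\cC_2$. Indeed, suppose that $ct^2+th'+h''=0$
with $h'\in\cC_1$ and $h''\in\cC_2$. Then $c=0$. Applying
$h\mapsto t^2h(t^{-1})$ gives $h'+h''=0$, whence $h'=h''=0$.

So it is enough to prove that $h/(1-t)^2\in\mathcal A$ for $h\in\cC_2$,
where $\mathcal A$ is the span of the series $P_\fa(t)$ of monomial
ideals in two variables. Expanding,
\begin{equation}\label{expa}
\frac h{(1-t)^2}=\sum_{c>0}\left(c\,\bar h(c)+\eta(c)\right)t^c .
\end{equation}
Here $\eta$ is the function on $\Q/\Z$ given by $\eta(0)=0$ and
$\eta(c)=h_c-c\bar h(c)$ for $0<c<1$. It is odd, because
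$h_{1-c}=h_{1+c}=\bar h(c)-h_c$.

Set $E_a=\sum_{n\geq1}t^{n/a}$, so that $P_{(x_1^a,x_2^b)}=E_aE_b$. The
identities
\[
E_a=E_{2a}^2-2E_aE_{2a},\qquad\sum_{n\geq1}n\,t^{n/a}=E_a^2+E_a
\]
show that their left hand sides belong to $\mathcal A$. The function
$\bar h$ is a combination of indicator functions of finite subgroups of
$\Q/\Z$. Hence $\sum c\,\bar h(c)t^c\in\mathcal A$, and only the odd part
of \eqref{expa} remains.

For $1\leq m\leq a/2$, consider the ideal
$\mathfrak b=(x_1,x_2)^{a-2m}(x_1,x_2^2)^m$. By Howald's theorem
\cite{ho},
\[
P_{\mathfrak b}=\sum_{i,j\geq1}
t^{\min\left\{\frac{i+j}{a-m},\,\frac{2i+j}a\right\}} .
\]
The second fraction is the smaller one exactly when $ia<m(2i+j)$, or
equivalently when $i(a-m)<m(i+j)$. Counting these pairs for fixed $2i+j$
and for fixed $i+j$, we get
\[
P_{\mathfrak b}=E_{a-m}^2-G(m,a-m)+G(m,a),\qquad
G(m,a):=\sum_{n\geq1}\left(\left\lceil\frac{mn}a\right\rceil-1\right)
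t^{n/a}.
\]

Let $(\!(x)\!)$ be $x-\lfloor x\rfloor-1/2$ for $x\notin\Z$, and $0$ for
$x\in\Z$. Put $D(m,a)=\sum_{n\geq1}(\!(mn/a)\!)t^{n/a}$. Then
\[
G(m,a)+D(m,a)=\frac ma\sum_{n\geq1}n\,t^{n/a}
-\frac12E_a-\frac12E_{\gcd(m,a)}\in\mathcal A .
\]
So $D(m,a)-D(m,a-m)\in\mathcal A$ for $1\leq m\leq a/2$. Now $D(m,a)$ is
odd in $m$ and depends only on $m$ modulo $a$. By induction on $a$, all
the $D(m,a)$ belong to $\mathcal A$.

It remains to see that the functions $n\mapsto(\!(mn/a)\!)$ span all the
odd functions on $\Z/a$. This is classical (see \cite[Ch. 2]{kl}), and we
recall the argument. Suppose that an odd function $\xi\neq0$ is
orthogonal to all of them, and set
$\hat\xi(l)=\sum_{n\bmod a}\xi(n)\sin(2\pi ln/a)$. The Fourier series of
$(\!(x)\!)$ gives $\sum_{k\geq1}\hat\xi(mk)/k=0$ for every $m$.

Let $b$ be the largest value of $\gcd(l,a)$ with $\hat\xi(l)\neq0$. Then
$k\mapsto\hat\xi(bk)$ is a nonzero odd function supported on the units of
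$\Z/(a/b)$. So it is a combination $\sum c_\kappa\kappa$ of odd Dirichlet
characters $\kappa$. Taking $m=bm'$, we obtain
$\sum c_\kappa\kappa(m')L(1,\kappa)=0$ for every unit $m'$. Since
$L(1,\kappa)\neq0$, all the $c_\kappa$ vanish, a contradiction.
\end{proof}

This concludes the proof of Theorem \ref{TRES}. $\Box$

\begin{proof}[Proof of Corollary \ref{nivel}]
By Theorem \ref{TRES} at $u=0$, the span in question is
$\sum_j\cC_jt^{d-j}$, and it is spanned by monomial ideals. For
$h\in\cC_j$, the polynomial $h^\sharp$ has the same reduction as $jh$.
For any $h$, the polynomial $(th)^\sharp$ has the same reduction as
$h^\sharp+h(t)+h(t^{-1})$. So the two conditions hold on $\cC_j$ and are
preserved under multiplication by $t^{\pm1}$. This gives one inclusion.

For the other one we use induction on $d$. If $d=1$, a cyclotomic $h$
with exponents in $(0,1]$ lies in $\Q t+\cC_1$. If $d\geq2$, it suffices
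to find an element of $\cC_d$ having the same terms of exponent at most
$1$ as $h$. Indeed, we can then subtract it, divide by $t$ and apply the
induction hypothesis.

For $d\geq3$, take
\[
h_1(t+t^{d-1})+\sum_{0<c<1}h_c\,(1-t)(t^c-t^{d-1-c}).
\]
For $d=2$, take $h_1t+\sum_{0<c<1}h_c(t^c+t^{2-c})$. It is cyclotomic
because $h_c+h_{1-c}=3\bar h(c)-\overline{h^\sharp}(c)$ for $0<c<1$.
\end{proof}

\end{document}
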